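\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Plurisubharmonic functions and the Monge--Amp\`ere equation in three octonionic variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\OO{\mathbb{O}}
\def\PP{\mathbb{P}}
\def\ch{\mathcal{H}}
\def\cn{\mathcal{N}}
\def\cq{\mathcal{Q}}
\def\gg{\mathfrak{g}}
\def\pt{\partial}
\def\eps{\varepsilon}
\def\uu{\underline{u}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{ Q.E.D.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}

\begin{document}
\maketitle\setcounter{section}{-1}
\begin{abstract}
Octonionic pluripotential theory has so far been confined to two variables. We show that it cannot be extended to $\OO^m$, $m\geq3$: a polynomial in the octonionic Hessian which satisfies Aleksandrov's continuity theorem has degree at most two. The determinant of octonionic $(3\times3)$-matrices nevertheless gives a Monge--Amp\`ere operator, and the dimension of the underlying space is forced to be 17. We construct an $E_6$-invariant theory on the 17-dimensional cone over the Cayley plane. For it we prove theorems of Aleksandrov--Chern--Levine--Nirenberg and B{\l}ocki type, the solvability of the Dirichlet problem on star-shaped domains, and a Calabi--Yau theorem on $S^1\times\OO\PP^2$. An application to valuations on $\RR^{27}$ is given.
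\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{An overview}
Real, complex and quaternionic Monge--Amp\`ere operators exist in any number of variables. Over the octonions $\OO$, Alesker \cite{al08} found such an operator in two variables. He proved for it analogues of the theorems of Aleksandrov \cite{aleks}, Chern--Levine--Nirenberg \cite{cln} and B{\l}ocki \cite{blocki}, and used them to construct valuations on convex sets. Later Alesker and Gordon \cite{ag} proved a Calabi--Yau theorem, Wang \cite{wang} developed the capacity theory, and Ma, Wu and Zhu \cite{mwz} solved the smooth Dirichlet problem.

All of these results concern two variables. The case of three or more was left open in \cite{al08}; see also \cite[\S3.3]{al19}. Three variables are of special interest, because hermitian $(3\times3)$-matrices over $\OO$ still have a determinant. They form the exceptional Jordan algebra $J=\ch_3(\OO)$, and the determinant is the cubic invariant of $E_6$. The purpose of this article is to decide whether this determinant is a Monge--Amp\`ere operator, and to solve the corresponding equation.

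We begin with constant coefficients. Let $V$ be a Euclidean space and let $\theta\colon S^2V\to W$ be a surjective linear map. We regard $\theta(D^2u)$ as a Hessian with values in $W$. For example, the octonionic Hessian $\bigl(\frac{\pt^2u}{\pt\bar q_i\pt q_j}\bigr)$ on $\OO^m$ corresponds to $\theta(\xi\otimes\xi)=\xi\xi^*\in\ch_m(\OO)$.

\begin{definition}
A polynomial $\Phi$ on $W$ has the {\itshape Aleksandrov property} if $\Phi(\theta(D^2u_j))\to\Phi(\theta(D^2u))$ as distributions whenever $u_j,u$ are smooth convex functions and $u_j\to u$ locally uniformly.
\end{definition}

Any theory of the Chern--Levine--Nirenberg type needs this property. Our first result shows how restrictive it is.

\begin{theorem}\label{T:nogo}
(i) For every $m$, a polynomial in the octonionic Hessian on $\OO^m$ with the Aleksandrov property has degree at most $2$. In particular the determinant on $\OO^3$ does not have this property.

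(ii) Let $\theta\colon S^2V\to J$ map the cone of non-negative forms onto the cone of non-negative matrices. If $\det$ has the Aleksandrov property, then, up to a linear automorphism of the latter cone,
$$\theta(\xi\otimes\xi)=\pi(\xi)\pi(\xi)^*$$
for a surjective linear map $\pi\colon V\to\RR\times\OO^2\subset\OO^3$.
\end{theorem}

So a theory in three octonionic variables has $17$ real variables rather than $24$. There is a natural manifold of this dimension:
$$X=\{x\in J\mid x\geq0,\ \operatorname{rank}x=1\}\simeq\RR_{>0}\times\OO\PP^2.$$
The group $G=\RR_{>0}\times E_{6(-26)}$ acts transitively on it. For $\mathbb K=\CC,\HH$ the analogous cone is the quotient of $\mathbb K^3\setminus\{0\}$ by the unit scalars. Thus $X$ plays the role of $(\OO^3\setminus\{0\})/S^7$, although there is no such fibration.

Put $\ell(q)=\xi\xi^*\in X$, where $\xi=(q,1,0)^T$ and $q\in\OO$. An {\itshape octonionic line} in $X$ is a map $g\circ\ell\colon\OO\to X$ with $g\in G$.

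\begin{definition}
An upper semi-continuous function $u$ on an open set $U\subset X$, with values in $\RR\cup\{-\infty\}$, is {\itshape plurisubharmonic} if $u\circ g\circ\ell$ is subharmonic for every $g\in G$. The class of such functions is denoted by $PSH(U)$.
\end{definition}

The Laplacians along the lines are the components of a single $G$-equivariant $J$-valued operator $\pt^2$ on $X$, which we call the Hessian (Section \ref{Ss:hess}). A smooth function is plurisubharmonic exactly when $\pt^2u\geq0$. Let $\mu$ be the measure on $X$ which corresponds to the Lebesgue measure on $\OO^3$ (Section \ref{Ss:parts}).

\begin{theorem}\label{T:cln}
There is a unique way to attach a non-negative measure $\MA(u)$ to each $u\in PSH(U)\cap C(U)$, compatibly with restriction to open subsets, so that

(i) $\MA(u)=\det(\pt^2u)\,\mu$ if $u$ is smooth;

(ii) $\MA(u_j)\to\MA(u)$ weakly if $u_j\to u$ locally uniformly.

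\noindent If $u$, $v$ and $\min\{u,v\}$ belong to $PSH(U)\cap C(U)$, then
$$\MA(\max\{u,v\})+\MA(\min\{u,v\})=\MA(u)+\MA(v).$$
\end{theorem}

We turn to the Monge--Amp\`ere equation. Put $\rho(x)=\tr x$; this is the analogue of $|q|^2$. A {\itshape star-shaped domain} is a set $D=\{x\in X\mid\rho(x)<r(x/\rho(x))\}$, where $r>0$ is a smooth function on $\OO\PP^2$. Its closure is $\bar D=D\cup\Sigma\cup\{0\}$, where $\Sigma=\{\rho=r\}$. A function is smooth on $\bar D$ if it is the restriction of a smooth function on $J$.

\begin{theorem}\label{T:dir}
Let $D$ be star-shaped. Let $f>0$ and $\uu$ be smooth on $\bar D$, with $\pt^2\uu>0$ and $\det\pt^2\uu\geq f$ on $\bar D$. Then there is a unique bounded $u\in C^\infty(D\cup\Sigma)$ such that
$$\pt^2u>0,\qquad\det\pt^2u=f,\qquad u|_\Sigma=\uu|_\Sigma.$$
The eigenvalues of $\pt^2u$ lie between two positive constants.
\end{theorem}

On the ball $\{\rho<1\}$ a subsolution $\uu$ exists for every $f$ and all smooth boundary values: add a large multiple of $\rho-1$ to an extension of the latter.

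Next let $\gamma=ak\in G$, where $a>1$ and $k\in F_4$. We call $M=X/\la\gamma\ra\simeq S^1\times\OO\PP^2$ an {\itshape exceptional Hopf manifold}. By analogy with \cite{ag}, a {\itshape K\"ahler metric} on $M$ is a smooth positive definite function $\omega\colon X\to J$ which is locally a Hessian and satisfies $\gamma^*\omega(\gamma x)=\omega(x)$. An example is $\pt^2\log\rho$.

\begin{theorem}\label{T:cy}
For every K\"ahler metric $\omega$ on $M$ and every $F\in C^\infty(M)$ there are a unique $b\in\RR$ and a function $\varphi\in C^\infty(M)$, unique up to a constant, such that
$$\omega+\pt^2\varphi>0,\qquad\det(\omega+\pt^2\varphi)=e^{F+b}\det\omega.$$
\end{theorem}

Finally, Theorem \ref{T:cln} extends the determinant from points of $J\simeq\RR^{27}$ to a continuous $F_4$-invariant valuation on its convex compact subsets (Section \ref{S:val}).

\begin{remark}
The linear operator $\pt^2$ is not new. It is a multiple of the Bessel operator of Dib \cite{dib} and Faraut--Kor\'anyi \cite{fk}. It is known from the theory of minimal representations that this operator is tangential to $X$ and has commuting symmetric components \cite{hkm}; we reprove these facts using lines. What is new, to our knowledge, is that its {\itshape determinant} has a divergence structure (Proposition \ref{P:sym}), together with the theorems above.

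The proof of that proposition adapts the reduction to special functions in \cite{al08}. The boundary estimates follow the scheme of Caffarelli--Nirenberg--Spruck \cite{cns}, Guan \cite{guan} and Trudinger \cite{trud}. A symmetry group is used for the same purpose in \cite{mwz}, and we also follow that paper in removing a small ball. Theorem \ref{T:cy} is an analogue of Yau's theorem \cite{yau}. Quaternionic Hopf manifolds were treated, by a different estimate, by Gentili and Vezzoni \cite{gv}.
\end{remark}

\begin{remark}
We do not prove that the solution in Theorem \ref{T:dir} is smooth at the vertex $0$. We also do not treat boundaries which are somewhere tangent to the rays of $X$, or compact quotients other than $M$.
\end{remark}

\subsection{Organization of the article}
Section \ref{S:alg} recalls the necessary algebra and contains nothing new. Theorem \ref{T:nogo} is proved in Section \ref{S:const}, on which the later sections do not depend. Section \ref{S:psh} develops the pluripotential theory on $X$. Theorems \ref{T:cy} and \ref{T:dir} are proved in Section \ref{S:eq}. Valuations are discussed in Section \ref{S:val}.

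\subsection{Notation list.}
$\bullet$ $e_0=1,e_1,\dots,e_7$ is the standard basis of $\OO$.

$\bullet$ $\ch_m(\OO)$ is the space of hermitian $(m\times m)$-matrices over $\OO$.

$\bullet$ $I\in J$ is the identity matrix, and $E_1,E_2,E_3$ are its diagonal idempotents.

$\bullet$ $\la\cdot,\cdot\ra$ is the Euclidean product on $\OO^m$, and the product $Re\,\tr(ab)$ on $J$.

$\bullet$ $\gg$ is the Lie algebra of $G$, and $g^*$ is the adjoint of $g\in G$.

\section{Basic properties of the exceptional Jordan algebra.}\label{S:alg}
For the facts stated without proof we refer to \cite[Chapters II--VI]{fk} and \cite[\S3.4]{baez}.

\subsection{The determinant.}
The product in $J$ is $a\circ b=\frac12(ab+ba)$, and the automorphism group is the compact group $F_4$. Every element is $F_4$-conjugate to a real diagonal matrix. This defines its eigenvalues, rank, determinant and positivity. The cone of non-negative elements is self-dual, and its extreme rays are spanned by the elements of $X$. The Cayley plane is $\OO\PP^2=\{x\in X\mid\rho(x)=1\}$.

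The determinant is a cubic form. We write $\det(a,b,c)$ for its polarization, and define the adjugate by $\la a^\#,b\ra=3\det(a,a,b)$. For diagonal $a$ this is the usual matrix of cofactors, so $a^\#=0$ if and only if $\operatorname{rank}a\leq1$. Hence for $y_i\in X$
\begin{equation}\label{E:mixed}
6\det(y_1,y_2,b)=\la(y_1+y_2)^\#,b\ra,\qquad6\det(y_1,y_2,y_3)=\det(y_1+y_2+y_3).
\end{equation}
The second formula shows that $\det(a,b,c)\geq0$ for $a,b,c\geq0$.

On positive definite matrices, $\log\det$ is concave with gradient $a^{-1}$, and
\begin{equation}\label{E:amgm}
\la a^{-1},b\ra\geq3(\det b/\det a)^{1/3}.
\end{equation}

The quadratic representation is $P(p)x=2p\circ(p\circ x)-p^2\circ x$, and $P(p,p')$ is its polarization in $p$. We have
\begin{equation}\label{E:P}
P(y)x=\la y,x\ra y\quad(y\in X),\qquad P(p)E_i=\eta\eta^*,
\end{equation}
where $\eta$ is the $i$-th column of $p$.

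\subsection{The group $G$ and the cone $X$.}
The group $G$ is the identity component of the linear automorphism group of the non-negative cone. It is closed under adjoints and multiplies $\det$ by a character. Its orbits in the cone are distinguished by the rank, and $P(g^*p)=g^*P(p)g$ for $g\in G$.

Write $a\in J$ in block form $(s,v,B)$. Here $s=a_{11}$, the vector $v\in\OO^2$ is the rest of the first column, and $B\in\ch_2(\OO)$ is the lower block. Points of $X$ satisfy $sB=vv^*$, and $T_{E_1}X=\{(s,v,0)\}$. For $w\in\OO^2$, the group $G$ contains the Frobenius transformation
\begin{equation}\label{E:frob}
n_w(s,v,B)=\bigl(s+2\la w,v\ra+\la w,Bw\ra,\ v+Bw,\ B\bigr).
\end{equation}
In particular it contains the elementary transformations, which add a multiple of one row to another and perform the conjugate operation on columns. It also contains $a\mapsto mam$ for positive real diagonal $m$.

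The dense open set $\{x_{22}>0\}\subset X$ has the chart
\begin{equation}\label{E:chart}
x=\xi\xi^*,\qquad\xi=(q,t,z)^T,\qquad q,z\in\OO,\quad t>0.
\end{equation}

\begin{lemma}\label{L:pairs}
$G$ acts transitively on pairs of non-proportional points of $X$.
\end{lemma}
{\bf Proof.} The sum of two such points has rank 2, so we may assume that it is $E_1+E_2$. Both points then lie in the upper block $\ch_2(\OO)$, where they are complementary idempotents. An element of $Spin(9)\subset F_4$ takes them to $E_1,E_2$.\qed

\section{Hessians with constant coefficients.}\label{S:const}
Throughout this section $h(\xi)=\theta(\xi\otimes\xi)$.

\subsection{A necessary condition.}
The following observation is standard in the theory of null Lagrangians; compare \cite{bco}.

\begin{lemma}\label{L:null}
If $\Phi$ has the Aleksandrov property, then $D^2\Phi(A)(h(\xi),h(\xi))=0$ for all $A\in W$ and $\xi\in V$.
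\end{lemma}
{\bf Proof.} Let $S>0$, $A=\theta(S)$ and $\xi\neq0$. For small $\eps$ the functions $\frac12\la Sx,x\ra-\eps j^{-2}\cos(j\la\xi,x\ra)$ are convex. Letting $j\to\infty$, we find that the mean of $\Phi(A+\eps\cos s\cdot h(\xi))$ over $s$ equals $\Phi(A)$. The coefficient of $\eps^2$ gives the claim for an open set of $A$, and hence for all $A$.\qed

\subsection{The space $\OO^m$.}
Write $A\in\ch_m(\OO)$ as $A_0+\sum_{k=1}^7A_ke_k$, with $A_0$ real symmetric and $A_k$ real skew-symmetric. Let $\cq$ be the space of quadratic forms on $\ch_m(\OO)$ which vanish on all matrices $\xi\xi^*$.

\begin{lemma}\label{L:quadrics}
Every $Q\in\cq$ has the form $S(A_0,A_0)+\sum_{k=1}^7R(A_k,A_k)$, where $S$ and $R$ are symmetric bilinear forms. If $R=0$, then $Q=0$.
\end{lemma}
{\bf Proof.} For an imaginary unit $w$, the Moufang identity gives $(w\xi_i)\overline{(w\xi_j)}=w(\xi_i\bar\xi_j)\bar w$. The maps $a\mapsto wa\bar w$ generate $SO(7)$ on $Im\,\OO$. Hence $\cq$ is invariant under $SO(7)$ acting on $(A_1,\dots,A_7)$.

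Consider the parts of $Q$ which are bilinear in $(A_k,A_l)$, $0\leq k<l\leq7$. Under the diagonal matrices in $SO(7)$ they transform by distinct non-trivial characters. So each such part $B(A_k,A_l)$ belongs to $\cq$. We claim that it vanishes.

Write $\xi=\sum_{a=0}^7v_ae_a$ with $v_a\in\RR^m$. Then $A=\xi\xi^*$ has components
$$A_0=\sum_av_av_a^T,\qquad A_l=\sum\pm\,v_a\wedge v_b\quad(l\geq1).$$
The last sum runs over the four disjoint pairs $\{a,b\}$ with $e_a\bar e_b=\pm e_l$; call them $l$-pairs. Fix an $l$-pair $\{a,b\}$.

If $k=0$, choose $c\notin\{a,b\}$. The part of $B(A_0,A_l)$ which is quadratic in $v_c$ and linear in $v_a,v_b$ is $\pm B(v_cv_c^T,v_a\wedge v_b)$. If $k\geq1$, choose a $k$-pair $\{c,d\}$ disjoint from $\{a,b\}$. Then $\{a,b\}$ is the only $l$-pair inside $\{a,b,c,d\}$. So the part which is linear in these four vectors is $\pm B(v_c\wedge v_d,v_a\wedge v_b)$. In both cases $B=0$.

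Thus $Q=S(A_0,A_0)+\sum R_k(A_k,A_k)$. A rotation by $\pi/4$ in the $(k,l)$-plane produces the cross term $\pm(R_k-R_l)(A_k,A_l)$, so $R_k=R_l$. If $R=0$, then $S$ vanishes on all matrices $v_0v_0^T+v_1v_1^T$, and hence $S=0$.\qed

{\bf Proof of Theorem \ref{T:nogo}(i).} Suppose that $\deg\Phi\geq3$. Polarize the top homogeneous part of $\Phi$ and fix all but three arguments suitably. By Lemma \ref{L:null} we obtain a symmetric trilinear form $T\neq0$ with $T(\cdot,\cdot,C)\in\cq$ for every $C$.

Let $C$ lie in the $l$-th component, $0\leq l\leq7$, and choose $k\notin\{0,l\}$. The form $R$ attached to $T(\cdot,\cdot,C)$ is
$$R(a,b)=T(ae_k,be_k,C)=T(ae_k,C,be_k).$$
This is zero, because $T(\cdot,\cdot,be_k)$ has no cross terms. So $T(\cdot,\cdot,C)=0$ by Lemma \ref{L:quadrics}. Hence $T=0$, a contradiction.\qed

\subsection{Hessians with values in $J$.}
We need to know the vector fields of low degree which are tangent to the Hopf fibres in $\OO^2$.

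\begin{lemma}\label{L:vert}
Let $v\colon\OO^2\to\OO^2$ be a homogeneous polynomial map of degree $k\leq2$ with $\beta v(\beta)^*+v(\beta)\beta^*=0$ for all $\beta$. If $k\leq1$, then $v=0$. If $k=2$, then $v(\beta)=(\beta\beta^*)w-\la w,\beta\ra\beta$ for some $w\in\OO^2$.
\end{lemma}
{\bf Proof.} Put $\beta=(x,y)$ and $v=(a,b)$. The equations are
$$\la x,a\ra=\la y,b\ra=0,\qquad x\bar b+a\bar y=0.$$
They split into equations for the part of $a$ of bidegree $(i,j)$ in $(x,y)$ together with the part of $b$ of bidegree $(i-1,j+1)$. In each such pair, either member determines the other. In particular a part of $a$ independent of $x$ vanishes, and so does a part of $b$ independent of $y$. This settles $k=0$. For $k=1,2$, up to interchanging $x$ and $y$, it remains to treat $a=a(x)$.

Let $L_x$ denote left multiplication by $x$. Since $|x|^2\bar b=-\bar x(a\bar y)$, the polynomial matrix $L_{\bar x}L_a$ is divisible by $|x|^2$. Since $\la x,a\ra=0$, this matrix equals $\frac12(L_{\bar x}L_a-L_{\bar a}L_x)$. Up to a constant, this is the image of $x\wedge a$ under a half-spin representation of $\Lambda^2\OO=so(8)$, which is faithful. Hence $x\wedge a=|x|^2\lambda(x)$, where $\lambda$ is a polynomial of degree $k-1$. Clearly $x\wedge\lambda(x)=0$.

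If $k=1$, this gives $\lambda=0$ and so $a=0$. If $k=2$, exactness of the Koszul complex gives $\lambda(x)=x\wedge w_1$ for some $w_1\in\OO$. Together with $\la x,a\ra=0$ this yields $a=|x|^2w_1-\la w_1,x\ra x$. This is the first component of the field in the statement for $w=(w_1,0)$. That field solves the equations, by the identity $L_xL_{\bar w_1}+L_{w_1}L_{\bar x}=2\la x,w_1\ra$.\qed

{\bf Proof of Theorem \ref{T:nogo}(ii).} By Lemma \ref{L:null} we have $h(\xi)^\#=0$, so $h(\xi)\in X\cup\{0\}$. Every $x\in X$ is a sum of elements $h(\xi_i)$ and spans an extreme ray, so it lies in the image of $h$. By Sard's theorem there is $\xi_0$ with $h(\xi_0)\in X$ at which $dh$ maps onto the tangent space of $X$. Applying an element of $G$, we may assume that $h(\xi_0)=E_1$.

We expand $h$ around $\xi_0$, as is done for quadratic maps between spheres \cite{tim}. Write $h=(s,v,B)$, and let $V'$ be the kernel of $ds$ at $\xi_0$. For $\eta\in V'$,
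$$h(t\xi_0+\eta)=\bigl(t^2+s(\eta),\ t\beta(\eta)+v(\eta),\ B(\eta)\bigr),$$
where $\beta\colon V'\to\OO^2$ is linear and surjective. Comparing the coefficients of $t^2$ and $t$ in the rank one condition, we get
$$B=\beta\beta^*,\qquad\beta v^*+v\beta^*=0.$$
Split $V'=\OO^2\oplus\ker\beta$ and apply Lemma \ref{L:vert} to the parts of $v$ of degree $0,1,2$ in the first summand. We find $v=(\beta\beta^*)w-\la w,\beta\ra\beta$ for a constant $w$.

By (\ref{E:frob}), the last two blocks of $n_{-w}h(t\xi_0+\eta)$ are $(t-\la w,\beta\ra)\beta$ and $\beta\beta^*$. By the rank one condition the first block is $(t-\la w,\beta\ra)^2$. So we can take $\pi=(t-\la w,\beta\ra,\beta)$.\qed

\section{Plurisubharmonic functions on $X$ and their properties.}\label{S:psh}
\subsection{The Hessian.}\label{Ss:hess}
Let $\{b_\alpha\}$ be an orthonormal basis of $J$. For a smooth function $u$ on $J$ put
\begin{equation}\label{E:hess}
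\pt^2u(x)=4\sum_{\alpha,\beta}\pt_\alpha\pt_\beta u(x)\,P(b_\alpha,b_\beta)x+16\,\nabla u(x),\qquad\Delta_cu=\la c,\pt^2u\ra.
\end{equation}
The identity $P(g^*p)=g^*P(p)g$ gives
\begin{equation}\label{E:equiv}
\pt^2(u\circ g)=g^*(\pt^2u)\circ g,\qquad\Delta_c(u\circ g)=(\Delta_{gc}u)\circ g.
\end{equation}

\begin{proposition}\label{P:lines}
(i) For every $g\in G$ one has $\Delta(u\circ g\circ\ell)=(\Delta_{gE_1}u)\circ g\circ\ell$, where $\Delta$ is the Laplacian on $\OO$.

(ii) The restriction of $\pt^2u$ to $X$ depends only on $u|_X$. A smooth function on an open subset of $X$ is plurisubharmonic if and only if $\pt^2u\geq0$.

(iii) In the chart (\ref{E:chart}), $\Delta_{E_1}$ and $\Delta_{E_3}$ are the Laplacians in $q$ and in $z$.

(iv) The operators $\Delta_c$, $c\in J$, commute on $X$.
\end{proposition}
{\bf Proof.} By (\ref{E:P}), the second order part of $\Delta_{E_1}$ at $\ell(0)=E_2$ has symbol $4|p_{12}|^2$. Also $\sum_k\la p,\pt_{q_k}\ell(0)\ra^2=4|p_{12}|^2$ and $\Delta\ell=16E_1$. Hence $\Delta(u\circ\ell)(0)=\Delta_{E_1}u(E_2)$.

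Every map $q\mapsto\xi\xi^*$ with $\xi=(q_0+q,t,z)^T$ is obtained from $\ell$ by elementary and diagonal transformations fixing $E_1$. By (\ref{E:equiv}) this proves (i) and the first half of (iii). The second half is symmetric.

By Lemma \ref{L:pairs}, for every $c\in X$ not proportional to $x$, the number $\Delta_cu(x)$ is the Laplacian of $u$ along a line through $x$. Such $c$ are dense in $X$, and $X$ spans $J$ and generates the self-dual cone. This proves (ii). By Lemma \ref{L:pairs} and (\ref{E:equiv}), it suffices to check (iv) for the pair $E_1,E_3$, where it follows from (iii).\qed

The symbol of $\pt^2$ at $x\in X$ is $\sigma(p)=4P(p)x$. At $x=E_1$ it is the map $\eta\mapsto4\eta\eta^*$ on $T_x^*X=\RR\times\OO^2$, in agreement with Theorem \ref{T:nogo}(ii). So $\sigma(p)\in X$ for every non-zero covector $p$ on $X$, and $\Delta_c$ is elliptic for $c>0$.

From (\ref{E:hess}) and (\ref{E:P}) we obtain, for $y\in X$,
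\begin{gather}
\pt^2\la y,x\ra^k=4k(k+3)\la y,x\ra^{k-1}y,\label{E:wave}\\
\pt^2\rho^s=4s\rho^{s-1}\bigl(4I+(s-1)x/\rho\bigr).\notag
\end{gather}
Since $x/\rho$ is an idempotent, it follows that
\begin{equation}\label{E:radial}
\pt^2\rho=16I,\quad\pt^2\rho^{-1}\leq-8\rho^{-2}I,\quad\pt^2\rho^{-2}\leq-8\rho^{-3}I,\quad\pt^2\rho^{-3}\leq0.
\end{equation}
Similarly $\pt^2\log\rho=4\rho^{-1}(4I-x/\rho)>0$.

\subsection{Integration by parts.}\label{Ss:parts}
Let $\mu$ be the product of $\rho^{11}d\rho$ and the $F_4$-invariant probability measure on $\OO\PP^2$. In the affine chart $(\zeta_1,1,\zeta_2)$, the latter is a multiple of $(1+|\zeta_1|^2+|\zeta_2|^2)^{-12}d\zeta_1d\zeta_2$. So in the chart (\ref{E:chart}), $\mu$ is a multiple of $t^7dt\,dq\,dz$.

\begin{proposition}\label{P:sym}
For smooth functions $u_0,\dots,u_3$ on $U\subset X$, one of which has compact support, the integral
$$\int u_0\det(\pt^2u_1,\pt^2u_2,\pt^2u_3)\,d\mu$$
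is symmetric in all four of them.
\end{proposition}
{\bf Proof.} It suffices to show that the operator $Tv=\det(\pt^2u_1,\pt^2u_2,\pt^2v)$ equals its formal adjoint $T^\dagger$ with respect to $\mu$. The coefficients of $T-T^\dagger$ at a point depend bilinearly on the 4-jets of $u_1,u_2$ there. So we may assume that $u_1,u_2$ are polynomials.

Consider the Fischer inner product on homogeneous polynomials of degree $k$ on $J$. The product of a polynomial $p$ with $\la y,\cdot\ra^k$ is $k!\,p(y)$. Hence the orthogonal complement of the powers $\la y,\cdot\ra^k$, $y\in X$, consists of the polynomials vanishing on $X$. In other words, these powers span all polynomial functions on $X$. So we may assume that $u_i=\la y_i,\cdot\ra^{k_i}$ with $y_i\in X$ and $k_i\geq1$.

By (\ref{E:wave}) and (\ref{E:mixed}), $T$ is then a constant multiple of
$$\la y_1,x\ra^{k_1-1}\la y_2,x\ra^{k_2-1}\Delta_c,\qquad c=(y_1+y_2)^\#.$$
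The matrix $y_1+y_2$ has rank at most 2. Applying $F_4$, we may assume that it is diagonal with first entry zero. Then $c$ is a multiple of $E_1$. The first rows of $y_1,y_2$ vanish, so $\la y_i,x\ra$ does not depend on $q$ in the chart (\ref{E:chart}). Thus $T$ is the Laplacian in $q$ multiplied by a function of $(t,z)$. This operator is symmetric with respect to $t^7dt\,dq\,dz$. The chart is dense, so $T=T^\dagger$ everywhere.\qed

\subsection{Theorems of Aleksandrov and Chern--Levine--Nirenberg type.}
For smooth functions put $\MA(u_1,u_2,u_3)=\det(\pt^2u_1,\pt^2u_2,\pt^2u_3)\,\mu$. This measure is non-negative if the $u_i$ are plurisubharmonic. The next argument is the classical one of \cite{cln,bt}.

\begin{lemma}\label{L:cln}
Let $K\subset U$ be compact, let $\chi\in C_0^\infty(U)$, and let $\|\cdot\|$ be the supremum norm on $U$. For smooth $u_1,u_2,u_3\in PSH(U)$ and any smooth $v$,
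\begin{gather}
\int_K\MA(u_1,u_2,u_3)\leq C_K\|u_1\|\,\|u_2\|\,\|u_3\|,\label{E:cln1}\\
\Bigl|\int\chi\MA(v,u_2,u_3)\Bigr|\leq C_\chi\|v\|\,\|u_2\|\,\|u_3\|.\label{E:cln2}
\end{gather}
\end{lemma}
{\bf Proof.} We have $-C\pt^2\rho\leq\pt^2\chi\leq C\pt^2\rho$. By Proposition \ref{P:sym},
\begin{equation}\label{E:step}
\Bigl|\int\chi\MA(v,u_2,u_3)\Bigr|=\Bigl|\int v\MA(\chi,u_2,u_3)\Bigr|\leq C\|v\|\int_{\operatorname{supp}\chi}\MA(\rho,u_2,u_3).
\end{equation}
Take $v=u_1$, and $\chi\geq0$ equal to 1 on $K$. This replaces $u_1$ by $\rho$ at the cost of a factor $C\|u_1\|$ and a larger compact set. Doing the same with $u_2$ and $u_3$ gives (\ref{E:cln1}). Then (\ref{E:cln2}) follows from (\ref{E:step}).\qed

\begin{theorem}\label{T:mixed}
The map $\MA$ extends uniquely to a symmetric, local and multi-additive map from triples of continuous plurisubharmonic functions to non-negative measures, weakly continuous under locally uniform convergence.
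\end{theorem}
{\bf Proof.} Let $u\in PSH(U)\cap C(U)$, and let $\delta_j\geq0$ be a smooth approximate identity on $G$. The functions $\int_Gu(gx)\delta_j(g)\,dg$ are plurisubharmonic on any given relatively compact subset for large $j$. They are smooth, because $G$ acts transitively, and they converge to $u$ locally uniformly.

By (\ref{E:cln1}) the masses of the approximating measures are locally bounded. Apply (\ref{E:cln2}) with $v$ a difference of two approximations, one argument at a time. It shows that the measures converge weakly, and that the limit does not depend on the approximations. Both inequalities pass to the limit, and they imply the asserted continuity.\qed

We extend $\MA$ trilinearly to differences of continuous plurisubharmonic functions, and put $\MA(u)=\MA(u,u,u)$. This proves the first part of Theorem \ref{T:cln}.

\subsection{A formula of B{\l}ocki type.}
\begin{theorem}\label{T:blocki}
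Let $u,v,h\in PSH(U)\cap C(U)$ and $w=\max\{u,v\}$. Then $\MA(w-u,w-v,h)=0$.
\end{theorem}
{\bf Proof.} The function $a_\eps=\max\{u,v-\eps\}-u$ vanishes on $\{v<u+\eps\}$. The function $b_\eps=\max\{u-\eps,v\}-v$ vanishes on $\{u<v+\eps\}$. These two open sets cover $U$, so $\MA(a_\eps,b_\eps,h)=0$ by locality. Now let $\eps\to0$ and use Theorem \ref{T:mixed}.\qed

Since $\min\{u,v\}=u+v-w$, trilinearity gives
\begin{equation}\label{E:add}
\MA(w)+\MA(\min\{u,v\})-\MA(u)-\MA(v)=3\MA(w-u,w-v,u+v).
\end{equation}
The right hand side vanishes by Theorem \ref{T:blocki}. This completes the proof of Theorem \ref{T:cln}.

\section{The Monge--Amp\`ere equation.}\label{S:eq}
\subsection{The linearized operator.}
Let $u$ be smooth with $A=\pt^2u>0$. Put
$$f=\det A,\qquad L=\la A^{-1},\pt^2\,\cdot\,\ra,\qquad\tau=\tr A^{-1}.$$
The operator $L$ is elliptic and has no term of order zero. We have $Lu=3$, $L\rho=16\tau$, and $\tau\geq3f^{-1/3}$. We regard elements $Z\in\gg$ as vector fields on $X$; they span every tangent space.

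\begin{lemma}\label{L:lin}
(i) $L(Zu)=Z\log f+c_Z$, where the constant $c_Z$ depends linearly on $Z$.

(ii) $L(\tr A)\geq\Delta_I\log f$.
\end{lemma}
{\bf Proof.} By (\ref{E:equiv}), $\log\det\pt^2(u\circ g)-(\log f)\circ g$ is the logarithm of a character of $G$. Differentiation in $g$ gives (i). Since $\Delta_I$ is elliptic and $\log\det$ is concave, $\Delta_I\log f\leq\la A^{-1},\Delta_IA\ra$. By Proposition \ref{P:lines}(iv), $\Delta_IA=\pt^2(\Delta_Iu)=\pt^2(\tr A)$. This gives (ii).\qed

A bound on $A$ does not bound the full real Hessian of $u$. The following standard device (compare \cite{ywang}) makes this unnecessary.

\begin{lemma}\label{L:ek}
Let $f>0$ be smooth. Upper bounds for $|u|$ and $\tr A$ imply local bounds for all derivatives of $u$. The same holds up to a smooth boundary on which $u$ has prescribed smooth values.
\end{lemma}
{\bf Proof.} The values of $A$ lie in a fixed compact set $\mathcal B$ of positive definite matrices. By concavity,
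$$\min_{B\in\mathcal B}\bigl(\la B^{-1},\pt^2u\ra-3+\log\det B\bigr)=\log f.$$
This is a uniformly elliptic Bellman equation with uniformly smooth coefficients. The theorems of Evans, Krylov and Safonov \cite{evans,krylov,safonov} bound the $C^{2,\alpha}$ norm of its solutions in terms of $\sup|u|$ and the data, both in the interior and at the boundary. Schauder estimates for the original equation give the rest.\qed

\subsection{The Calabi--Yau theorem.}
{\bf Proof of Theorem \ref{T:cy}.} Consider the equations
$$A=\omega+\pt^2\varphi>0,\qquad\det A=e^{tF+b}\det\omega,\qquad0\leq t\leq1.$$
For $t=0$ there is the solution $\varphi=0$, $b=0$. Locally $A$ is a Hessian, so Lemmas \ref{L:lin} and \ref{L:ek} apply to it.

The operator $L$ descends to $M$ and has index zero. By the maximum principle its kernel consists of the constants, and its image contains no non-zero constant. So $(v,\beta)\mapsto Lv-\beta$ is an isomorphism $C^{2,\alpha}(M)/\RR\times\RR\to C^\alpha(M)$. Hence the set of $t$ for which there is a solution is open.

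To see that it is closed we need a priori estimates. Evaluating the equation at the extrema of $\varphi$ gives $|b|\leq\sup|F|$. The functions $\rho\tr A$, $\rho^3\det\omega$ and $\rho\,\Delta_I\log\det A$ are $\gamma$-invariant. By the equation, it follows that
$$\tau\geq c\rho,\qquad|\Delta_I\log\det A|\leq C/\rho,$$
with constants depending only on $\omega$ and $F$.

Let $m$ be the maximum of $\rho\tr A$, attained at $x_0$. Then $\tr A-m\rho^{-1}$ has a maximum at $x_0$. By Lemma \ref{L:lin}(ii) and (\ref{E:radial}), at this point
$$-C/\rho\leq L(\tr A)\leq mL(\rho^{-1})\leq-8m\tau\rho^{-2}\leq-8cm/\rho.$$
Hence $m\leq C/8c$. In particular $\la\omega^{-1},\pt^2\varphi\ra$ is bounded. This is a fixed elliptic operator on $M$ whose kernel consists of the constants, so the oscillation of $\varphi$ is bounded. Lemma \ref{L:ek} now bounds all derivatives of $\varphi$, and existence follows.

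Let $(\varphi,b)$ and $(\varphi',b')$ be two solutions. Evaluating at the extrema of $\varphi-\varphi'$ gives $b=b'$. Then $\varphi-\varphi'$ satisfies a linear elliptic equation without term of order zero, so it is constant.\qed

\subsection{An estimate at the boundary.}
Let $\Sigma\subset X$ be a compact hypersurface transversal to the rays. Let $\cn$ be a closed one-sided collar of $\Sigma$, with a defining function $d\geq0$. We use $d$ as one of the local coordinates.

\begin{proposition}\label{P:bdry}
Let $u\geq\uu$ be smooth functions on $\cn$ which agree on $\Sigma$. Assume that $A=\pt^2u>0$ and $\pt^2\uu\geq3\kappa I$ with $\kappa>0$. Then $\tr A\leq C$ on $\Sigma$, where $C$ depends only on $\cn$, $d$, $\kappa$, $\|\uu\|_{C^4}$, $\|u\|_{C^1}$, $\sup f$, $\sup|\nabla\log f|$ and $\inf f$. If $\pt^2d\geq0$, then $C$ does not depend on $\inf f$.
\end{proposition}
{\bf Proof.} Put $\sigma=\sigma(\nabla d)\in X$. On $\Sigma$ put $\nu=\pt_d(u-\uu)$, so that $0\leq\nu\leq C$. The purely tangential second derivatives of $u$ on $\Sigma$ are bounded, because $u=\uu$ there.

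{\itshape Step 1: a barrier.} Put $v=u-\uu+sd-\Lambda d^2$. Choose $s>0$ so small that $s\,\pt^2d$ lies between $-\kappa I$ and $\kappa I$. Choose $\Lambda$ so large that $\det(\kappa I+2\Lambda\sigma)\geq\sup f$. Where $d\leq s/\Lambda$, we have $v\geq0$ and
$$\pt^2(\uu-sd+\Lambda d^2)\geq\kappa I+(\kappa I+2\Lambda\sigma).$$
By (\ref{E:amgm}), $Lv\leq-\kappa\tau$ there.

Let $x_0\in\Sigma$. Let $w$ be a smooth function on a half-ball of fixed small radius around $x_0$, such that
$$w(x_0)=0,\qquad w\geq-C,\qquad Lw\leq C\tau,\qquad w\geq-C|x-x_0|^2\ \text{ on }\Sigma.$$
For $C_1\gg C_2\gg1$, the function $w+C_1v+C_2|x-x_0|^2$ is a supersolution of $L$ and is non-negative on the boundary of the half-ball. So it is non-negative inside. Since it vanishes at $x_0$,
\begin{equation}\label{E:hopf}
\pt_dw(x_0)\geq-C'.
\end{equation}

{\itshape Step 2: mixed derivatives.} Let $\zeta$ be a unit tangent vector to $\Sigma$ at $x_0$. We claim that there is $Z\in\gg$ of bounded norm with $Z(x_0)=\zeta$ and $Zd=O(|x-x_0|^2)$ on $\Sigma$.

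Applying $F_4$, we may assume that $x_0$ is a multiple of $E_1$. Choose any bounded $Z_0\in\gg$ with $Z_0(x_0)=\zeta$. Let $Y$ be the generator of a one-parameter group $n_{ty}$, $y\in\OO^2$. It vanishes at $x_0$. By (\ref{E:frob}), the differential of $Yd$ at $x_0$ is the linear form
$$(s',v',0)\mapsto2\,\pt_{E_1}d(x_0)\,\la y,v'\ra.$$
By transversality, $\pt_{E_1}d(x_0)\neq0$ and $v'$ is a linear coordinate on $T_{x_0}\Sigma$. So $y$ can be chosen to make the tangential differential of $(Z_0+Y)d$ vanish at $x_0$. The bounds are uniform by compactness, and the claim follows.

On $\Sigma$ we have $Z(u-\uu)=\nu\,Zd$. By Lemma \ref{L:lin}(i), (\ref{E:hopf}) applies to $w=\pm Z(u-\uu)$. This bounds the mixed second derivatives at $x_0$.

{\itshape Step 3: the normal derivative.} On $\Sigma$ we now have $A=A_0+u_{dd}\,\sigma$ with $A_0$ bounded. Let $A'$ be the $(2\times2)$-block of $A$ complementary to $\sigma$. Then
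$$f=\det A_0+u_{dd}\,\tr\sigma\,\det A'.$$
So it suffices to bound from below the least eigenvalue of $A'$, which is
$$m(x)=\min\{\la c,A\ra\mid c\in\OO\PP^2,\ \la c,\sigma\ra=0\}.$$
For such $c$, the symbol of $\Delta_c$ is non-negative and vanishes on $\nabla d$. Therefore
\begin{equation}\label{E:levi}
\la c,A\ra=\Delta_c\uu+\nu\,\Delta_cd.
\end{equation}
If $\pt^2d\geq0$, this gives $m\geq3\kappa$, and we are done.

In general, let $m$ attain its minimum over $\Sigma$ at $x_0$. We may assume that $m(x_0)<\kappa$. The admissible $c$ form a smooth $S^8$-bundle over $\Sigma$. Extend a minimizing $c$ at $x_0$ to a local section of this bundle, with uniform bounds. By (\ref{E:levi}), $\nu\Delta_cd\leq-2\kappa$ at $x_0$. Hence $-\Delta_cd$ is bounded below by a positive constant in a fixed neighborhood of $x_0$. There, again by (\ref{E:levi}),
$$\nu\leq\psi:=\frac{\Delta_c\uu-m(x_0)}{-\Delta_cd},$$
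with equality at $x_0$. Extend $\psi$ off $\Sigma$ with bounded $C^2$ norm.

Let $Z\in\gg$ be the Euler field, with the sign for which $Zd>0$ near $x_0$. The function $w=\psi\,Zd-Z(u-\uu)$ is non-negative on $\Sigma$ and vanishes at $x_0$. By (\ref{E:hopf}) and Step 2, $u_{dd}(x_0)\leq C$. So $A(x_0)$ is bounded. Since $\det A(x_0)\geq\inf f$, its least eigenvalue is bounded below, and hence so is $m(x_0)$.\qed

\subsection{The Dirichlet problem.}
{\bf Proof of Theorem \ref{T:dir}.} For small $\eps>0$ put
$$D_\eps=D\cap\{\rho>\eps\},\qquad\uu_\eps=\uu-\eps^2\rho^{-2}.$$
By (\ref{E:radial}), $\pt^2\uu_\eps\geq\pt^2\uu$. Suppose that $u$ is a smooth solution of $\det\pt^2u=f$ on $\bar D_\eps$, with $A=\pt^2u>0$ and $u=\uu_\eps$ on $\pt D_\eps$. We estimate it with constants independent of $\eps$.

The maximum principle gives $u\geq\uu_\eps\geq-C$. Since $\Delta_Iu>0$, it also gives $u\leq C$. Near the inner boundary we use the rescaled functions
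$$\tilde u(x)=u(\eps x),\qquad\tilde\uu(x)=\uu(\eps x)-\rho^{-2}$$
on the collar $\{1\leq\rho\leq2\}$. The function $\tilde\uu$ is uniformly smooth, $\pt^2\tilde\uu\geq I$, and $\det\pt^2\tilde u=\eps^3f(\eps x)$.

In a fixed collar of $\Sigma$, the function $u$ lies between $\uu_\eps$ and the solution of $\Delta_Ih=0$ which equals $\uu_\eps$ on $\Sigma$ and a large constant on the other side. The same holds for $\tilde u$ in its collar. So the gradients of $u$ on $\Sigma$ and of $\tilde u$ on $\{\rho=1\}$ are bounded.

Each $Z\in\gg$ commutes with dilations, so $Zu$ is bounded on $\pt D_\eps$. By Lemma \ref{L:lin}(i), $L(\pm Zu+C\rho)\geq0$ for large $C$. Hence $Zu$ is bounded on $D_\eps$. Thus $u$ and $\tilde u$ are bounded in $C^1$ in their collars.

Now apply Proposition \ref{P:bdry} to $u$ at $\Sigma$, and to $\tilde u$ with $d=\rho-1$. In the second case $\pt^2d\geq0$, so the smallness of the right hand side does not matter. We get $\tr A\leq C$ on $\Sigma$, and $\tr A\leq C/\eps$ on $\{\rho=\eps\}$.

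The function $\Delta_I\log f$ is bounded on $\bar D$, by (\ref{E:hess}). So Lemma \ref{L:lin}(ii) and (\ref{E:radial}) show that, for large $C_1$ and $C_2$, the function $\tr A+C_1\rho-C_2\eps^2\rho^{-3}$ is a subsolution of $L$ and is bounded above on $\pt D_\eps$. Therefore
\begin{equation}\label{E:final}
\tr A\leq C(1+\eps^2\rho^{-3})\qquad\text{on }D_\eps.
\end{equation}

For fixed $\eps$, the same estimates hold uniformly for the right hand sides $tf+(1-t)\det\pt^2\uu_\eps$, $0\leq t\leq1$, with constants depending on $\eps$. At $t=0$ the solution is $\uu_\eps$. By Lemma \ref{L:ek} and the continuity method, the solution $u=u_\eps$ exists.

By (\ref{E:final}) and Lemma \ref{L:ek}, a subsequence of the $u_\eps$ converges, with all derivatives, on compact subsets of $D\cup\Sigma$. The limit $u$ is a bounded solution with boundary values $\uu$, and $\tr\pt^2u\leq C$. The equation then bounds the eigenvalues of $\pt^2u$ from below.

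Let $u'$ be another bounded solution, and put $w=u+\delta(\rho-\rho^{-3})$ with $\delta>0$. Then $\det\pt^2w>f$, so $w-u'$ has no interior maximum. It tends to $-\infty$ at the vertex, and it is $O(\delta)$ on $\Sigma$. Letting $\delta\to0$ gives $u\leq u'$. By symmetry $u=u'$.\qed

\section{Valuations on convex subsets of $J$.}\label{S:val}
\subsection{The exceptional pseudo-volume.}
Recall that a function $\phi$ on convex compact sets is a {\itshape valuation} if $\phi(K_1\cup K_2)+\phi(K_1\cap K_2)=\phi(K_1)+\phi(K_2)$ whenever the union is convex.

For a convex compact set $K\subset J$, let $h_K(x)=\sup_{a\in K}\la a,x\ra$, restricted to $X$. Since $\pt^2\la a,\cdot\ra=16a$, the function $h_K+C\rho$ is plurisubharmonic as soon as $a+CI\geq0$ for all $a\in K$. So the signed measure $\MA(h_K)$ is defined.

\begin{theorem}
For every continuous compactly supported function $\psi$ on $X$, the map $K\mapsto\int_X\psi\,\MA(h_K)$ is a valuation. It is continuous in the Hausdorff metric and homogeneous of degree $3$.
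\end{theorem}
{\bf Proof.} The constant $C$ can be chosen locally uniformly in $K$, so continuity follows from Theorem \ref{T:mixed}. If $K_1\cup K_2$ is convex, the support functions of the union and the intersection are the maximum and the minimum of $u=h_{K_1}$ and $v=h_{K_2}$. The identity (\ref{E:add}) holds for these $u,v$. Its right hand side vanishes by Theorem \ref{T:blocki}, applied to $u+C\rho$ and $v+C\rho$.\qed

Take $\psi$ to be a function of $\rho$ with $\int\psi\,d\mu=16^{-3}$. The resulting valuation $\phi$ is $F_4$-invariant, and $\phi(\{a\})=\det a$. It is not translation invariant: $\phi(K+a)$ is a cubic polynomial in $a$. It is the counterpart in three variables of the octonionic pseudo-volume of \cite{al08}.

\end{document}
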